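\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Bohr-Agler radius without transfer functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Knese's explicit lower bound for the Bohr radius
of the Schur-Agler class of the polydisk. In place of Agler's realization
theorem, the proof evaluates the function on explicit nilpotent matrices
and computes a $2\times 2$ determinant. We also derive the bound $0.3006$
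for the Bohr radius of the bidisk without And\^o's inequality, and show
that Knese's bound is asymptotically sharp.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the absolute convergence of power series that satisfy
von Neumann's inequality on the unit polydisk $\D^d\subset \C^d$. Our aim
is to deduce a theorem of Knese \cite{Knese} about such series directly
from the inequality they satisfy.

Let $\Sz_d$ denote the \emph{Schur class}, consisting of the analytic
functions $f(z)=\sum_\al f_\al z^\al$ on $\D^d$ with $|f|\le 1$, and put
\[
\|f\|_1=\sum_\al |f_\al|, \qquad f_r(z)=f(rz).
\]
The \emph{Bohr radius} $K_d$ is the largest $r$ such that $\|f_r\|_1\le 1$
throughout $\Sz_d$. It is classical that $K_1=1/3$ \cite{Bohr}. Boas and
Khavinson \cite{BK} found the size of $K_d$ up to a logarithmic factor,
and Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved
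$K_d\sim\sqrt{(\log d)/d}$.

The \emph{Agler class} $\mA_d$ consists of those $f\in\Sz_d$ for which
$\|f(T)\|\le 1$ whenever $T=(T_1,\dots,T_d)$ is a tuple of commuting
Hilbert space operators with each $\|T_j\|<1$. The \emph{Bohr-Agler
radius} $K(\mA_d)$ is the largest $r$ such that $\|f_r\|_1\le 1$
throughout $\mA_d$. The result we reprove is Theorem 1.1 of \cite{Knese}.

\begin{theorem}[Knese]\label{main}
For $d\ge 1$, let $r_d$ be the positive solution of
\[
\Phi_d(r):=\sum_{k=1}^\infty r^k\binom{d+k-2}{k-1}^{1/2}=\frac12 .
\]
Then
\[
K(\mA_d)\ge r_d\ge \frac{1}{\sqrt d+2}.
\]
\end{theorem}

The proof in \cite{Knese} starts from Agler's theorem \cite{Agler} that
each $f\in\mA_d$ is the transfer function of an isometry. It expands the
transfer function as a sum over noncommuting words, regroups the words,
and estimates the result by an integral over a torus. The recent $\ell^p$
version of Allu, Manna and Pal \cite{AMP} takes the same route. The proof
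in Section \ref{sec:main} needs none of these steps and quotes no theorem
about $\mA_d$. For each degree $k$ we build commuting contractive matrices
$T$ from the phases of the coefficients of $f$, so that a multiple of
$\sum_{|\al|=k}|f_\al|$ is an entry of $f(T)$.

Matrices of this kind have long been used to \emph{disprove} von Neumann's
inequality. For $d=3$ and $k=2$ ours have the form of the
Kaijser-Varopoulos counterexample \cite{Varo}. In general they are an
instance of ``Method 2'' of Hartz and Wang \cite{HW}, which is the closest
earlier work. For homogeneous $f$, Lemma \ref{coeff} below also follows
from their weak product lower bound for the Agler norm and Cauchy-Schwarz.
We handle the constant term by a $2\times2$ compression, a familiar device
in operator-theoretic proofs of Bohr's theorem; compare \cite{PPS}. What
we add is the observation that these two devices together prove Theorem
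\ref{main} in full.

The best known case of the theorem is $d=2$, where $\mA_2=\Sz_2$ by
And\^o's inequality \cite{Ando}.

\begin{corollary}[Knese]\label{bidisk}
$K_2\ge r_2>0.3006$.
\end{corollary}

In Section \ref{sec:bidisk} we check the numerical value and point out
that an averaging argument of D.~J.~Newman can replace And\^o's
inequality here.

Our last result says that little is lost in Theorem \ref{main} when $d$
is large.

\begin{theorem}\label{asymp}
As $d\to\infty$,
\[
K(\mA_d)\sim r_d\sim\sqrt{\frac{\log d}{d}}.
\]
\end{theorem}

Theorem 1.4 of \cite{Knese} places the limit points of
$K(\mA_d)/\sqrt{(\log d)/d}$ in $[1,e^{1/2}]$, with the lower bound taken
from \cite{BPS}. We get the lower bound from Theorem \ref{main} and
Cauchy-Schwarz. For the upper bound we use a variant of the random unitary
chains with which Pellegrino and Teixeira \cite{PT} estimate Sidon
constants.

Section \ref{sec:main} by itself is the complete proof of Theorem
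\ref{main}. The results of \cite{Knese} on the Schur-Agler radius and on
Dixon's inequalities are separate from that theorem, and we do not treat
them.

\section{Lower bound from nilpotent matrices: Theorem \ref{main}}
\label{sec:main}

Write $e_1,\dots,e_d$ for the unit multi-indices and
$N_n=\binom{d+n-1}{n}$ for the number of multi-indices of degree $n$.
As in \cite{Knese}, we estimate one degree at a time. The following
statement is Lemma 2.1 there, and it is the proof that changes.

\begin{lemma}\label{coeff}
If $f\in\mA_d$ and $k\ge1$, then
\[
S_k:=\sum_{|\al|=k}|f_\al|\le (1-|f_0|^2)\sqrt{N_{k-1}}.
\]
\end{lemma}

\begin{proof}
Put $N=N_{k-1}$ and choose unimodular numbers $\mu_\al$ with
$\mu_\al f_\al=|f_\al|$. Let $\mH$ be the Hilbert space with orthonormal
basis $\{u_\al:|\al|<k\}\cup\{v\}$. Extend the notation $u_\al$ to all
multi-indices by
\[
u_\al=\frac{\mu_\al}{\sqrt N}\,v \quad\text{if } |\al|=k,
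\qquad u_\al=0\quad\text{if } |\al|>k .
\]
Define $T_1,\dots,T_d$ on the basis of $\mH$ by $T_jv=0$ and
\begin{equation}\label{shift}
T_ju_\al=u_{\al+e_j}.
\end{equation}
Formula \eqref{shift} remains true for $|\al|\ge k$, where both sides
vanish. Hence $T_iT_ju_\al=u_{\al+e_i+e_j}$ for all $\al$, and the $T_j$
commute.

The subspaces $\mH_n=\operatorname{span}\{u_\al:|\al|=n\}$ are mutually
orthogonal, and $T_j$ maps $\mH_n$ into $\mH_{n+1}$. This map is an
isometry for $n<k-1$, a row of $N$ entries of modulus $1/\sqrt N$ for
$n=k-1$, and zero for $n=k$. Thus $\|T_j\|\le1$.

Let $0<\rho<1$. By the definition of $\mA_d$, the operator $f(\rho T)$ is
a contraction. Since
\[
f(\rho T)u_0=\sum_\al \rho^{|\al|}f_\al u_\al
\qquad\text{and}\qquad f(\rho T)v=f_0v,
\]
its compression to the span of the orthonormal pair $u_0,v$ is the
contraction
\[
M=\begin{pmatrix} f_0&0\\ b&f_0\end{pmatrix},
\qquad b=\frac{\rho^kS_k}{\sqrt N}.
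\]
Therefore $0\le\det(I-M^*M)=(1-|f_0|^2)^2-b^2$, which means
$b\le 1-|f_0|^2$. Now let $\rho\to1$.
\end{proof}

Theorem \ref{main} follows by the usual summation. The function $\Phi_d$
increases continuously and strictly from $0$ to $\infty$ on $[0,1)$, so
$r_d$ is well defined. For $f\in\mA_d$ and $r\le r_d$, the lemma gives
\begin{equation}\label{sum}
\|f_r\|_1=|f_0|+\sum_{k\ge1}S_kr^k
\le |f_0|+\frac{1-|f_0|^2}{2}
=1-\frac{(1-|f_0|)^2}{2}\le1 .
\end{equation}
Thus $K(\mA_d)\ge r_d$. Since $N_{k-1}\le d^{k-1}$, at $r=1/(\sqrt d+2)$
we have
\[
\Phi_d(r)\le \frac{r}{1-r\sqrt d}=\frac12,
\]
and so $r_d\ge 1/(\sqrt d+2)$. \qed

\medskip

Some use of operators is unavoidable in the lemma, because it is false for
$\Sz_3$. The Kaijser-Varopoulos polynomial
$z_1^2+z_2^2+z_3^2-2z_1z_2-2z_1z_3-2z_2z_3$ has supremum norm $5$ on
$\D^3$ \cite{Varo} and $\ell^1$ norm $9$, while $9/5>\sqrt3$.

\section{Lower bound on the bidisk: Corollary \ref{bidisk}}
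\label{sec:bidisk}

Here $\Phi_2(r)=\sum_{k\ge1}\sqrt k\,r^k$. At $r=0.3006$ the first six
terms add up to less than $0.4991$. The seventh is less than $0.00059$,
and each later term is less than a third of its predecessor because
$r\sqrt{8/7}<1/3$. So
\[
\Phi_2(0.3006)<0.4991+\tfrac32(0.00059)<\tfrac12,
\]
and $r_2>0.3006$. Theorem \ref{main} and the equality $\mA_2=\Sz_2$ now
give the corollary.

To do without And\^o's inequality, it is enough by \eqref{sum} to prove
the next lemma. The averaging step is Newman's argument, in the form
recorded by Neuwirth \cite[Section 2]{Neuwirth}, who credits that form to
Queff\'elec.

\begin{lemma}
If $f\in\Sz_2$ and $k\ge1$, then $S_k\le(1-|f_0|^2)\sqrt k$.
\end{lemma}

\begin{proof}
Recall Wiener's inequality $|c_k|\le1-|c_0|^2$ for
$g(\zeta)=\sum c_n\zeta^n\in\Sz_1$. (Averaging $g$ over rotations by
$k$-th roots of unity shows that $\sum c_{nk}\zeta^n\in\Sz_1$; apply the
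Schwarz-Pick lemma to this function at $0$.) Taking
$g(\zeta)=f(\zeta w,\zeta)$ with $w$ on the unit circle $\T$, we see that
\[
p(w)=\sum_{j=0}^k a_jw^j,\qquad a_j=f_{(j,k-j)},
\]
satisfies $|p|\le1-|f_0|^2$ on $\T$. Pick $w\in\T$ with
$|a_0+a_kw^k|=|a_0|+|a_k|$. By orthogonality on the $k$-th roots of unity
and Cauchy-Schwarz,
\[
(1-|f_0|^2)^2\ge\frac1k\sum_{\omega^k=1}|p(\omega w)|^2
=(|a_0|+|a_k|)^2+\sum_{0<j<k}|a_j|^2\ge\frac{S_k^2}{k}. \qedhere
\]
\end{proof}

\section{Asymptotic sharpness: Theorem \ref{asymp}}\label{sec:asymp}

We begin with $r_d$. Fix $0<t<1$. Since
$\sum_{n\ge0}N_nx^n=(1-x)^{-d}$, Cauchy-Schwarz gives, for $r^2<t$,
\[
\Phi_d(r)=r\sum_{n\ge0}t^{n/2}\bigl(N_n(r^2/t)^n\bigr)^{1/2}
\le\frac{r}{\sqrt{1-t}}\Bigl(1-\frac{r^2}{t}\Bigr)^{-d/2}.
\]
For $r=t\sqrt{(\log d)/d}$ the right side is
$O\bigl(d^{(t-1)/2}\sqrt{\log d}\bigr)$, which tends to $0$. Hence
$r_d>r$ for large $d$. As $t<1$ was arbitrary,
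\begin{equation}\label{lower}
K(\mA_d)\ge r_d\ge(1-o(1))\sqrt{\frac{\log d}{d}}.
\end{equation}

For the opposite inequality we need Agler class polynomials with large
$\ell^1$ norm. Knese noticed that the matrix products of Maurizi and
Queff\'elec \cite{MQ}, which use fresh variables in each factor, provide
such polynomials. Following Pellegrino and Teixeira
\cite[Section 7]{PT}, we instead use all the variables in every factor,
randomize, and compare second and fourth moments. They use Haar
distributed unitaries. We use independent phases, for which the fourth
moment is bounded by a short count.

\begin{lemma}\label{chain}
For $1\le m\le d$ there is a homogeneous polynomial $P\in\mA_d$ of degree
$m$ with
\[
\|P\|_1\ge\binom dm\, d^{-(m+1)/2}\sqrt{\frac{m!}{m+1}}.
\]
\end{lemma}

\begin{proof}
Let $U=d^{-1/2}(e^{2\pi i ab/d})_{a,b=1}^d$ be the unitary Fourier matrix
and let $x=d^{-1/2}(1,\dots,1)^t$. Take independent random variables
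$\epsilon_{l,j}$ ($1\le l\le m$, $1\le j\le d$), uniformly distributed on
$\T$, and set
\[
P(z)=x^tD_1(z)\,U D_2(z)\cdots U D_m(z)\,x,\qquad
D_l(z)=\operatorname{diag}(\epsilon_{l,1}z_1,\dots,\epsilon_{l,d}z_d).
\]
If $T$ is a tuple of commuting contractions, then $P(T)$ is a product of
the contractions $x^t\otimes I$, $D_l(T)$, $U\otimes I$ and $x\otimes I$.
So $P\in\mA_d$ for every choice of the phases.

Let $J\subset\{1,\dots,d\}$ have $m$ elements. The coefficient of
$\prod_{j\in J}z_j$ in $P$ is $d^{-(m+1)/2}X$, where
\[
X=\sum_{\sigma}c_\sigma\prod_{l=1}^m\epsilon_{l,\sigma(l)}.
\]
Here $\sigma$ runs over the bijections $\{1,\dots,m\}\to J$, and the
$c_\sigma$ are unimodular constants. The summands are orthonormal, so
$\E|X|^2=m!$.

Expanding $X^2\overline X^2$ shows that $\E|X|^4$ is at most the number of
quadruples of bijections $(\sigma,\tau,\sigma',\tau')$ with
$\{\sigma'(l),\tau'(l)\}=\{\sigma(l),\tau(l)\}$ for all $l$. Such a
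quadruple is determined by $\sigma$, $\tau$ and the set
$L=\{l:\sigma'(l)=\sigma(l)\}$. The bijection $\sigma'$ agrees with
$\sigma$ on $L$ and with $\tau$ off $L$, which forces $\sigma(L)=\tau(L)$.
Counting the triples $(L,\sigma,\tau)$ with this property according to
$s=\#L$, we get
\[
\E|X|^4\le\sum_{s=0}^m\binom ms\, m!\,s!\,(m-s)!=(m+1)(m!)^2 .
\]
By H\"older's inequality,
\[
(\E|X|)^2\ge\frac{(\E|X|^2)^3}{\E|X|^4}\ge\frac{m!}{m+1}.
\]
Summing over the $\binom dm$ sets $J$ gives the stated bound for
$\E\|P\|_1$, and hence for some choice of the phases.
\end{proof}

To finish the proof of Theorem \ref{asymp}, note that the polynomial in
Lemma \ref{chain} must satisfy $K(\mA_d)^m\|P\|_1\le1$. For $m<d$, the
inequality $\binom dm\ge(d-m)^m/m!$ then yields
\[
K(\mA_d)\le\frac{\sqrt d}{d-m}\;d^{1/(2m)}\,\bigl((m+1)!\bigr)^{1/(2m)}.
\]
Take $m=\lfloor\log d\rfloor$. Then $d^{1/(2m)}\to\sqrt e$, while
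$((m+1)!)^{1/(2m)}\sim\sqrt{m/e}$ by Stirling's formula. The right side is
therefore asymptotic to $\sqrt{(\log d)/d}$, which matches \eqref{lower}.
\qed

\end{document}
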